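\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Finite separators and commensurated hyperbolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarovich, Margolis and Mj proved that an infinite index subgroup of a hyperbolic group which is both hyperbolic and commensurated is virtually a free product of surface groups and free groups. They derived this from a splitting theorem for the fibers of hyperbolic bundles. We give a short proof of both results that uses no Cannon--Thurston maps, dendrites, ladders or flaring.
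\end{abstract}

\maketitle

\section{Introduction}

Work of Bestvina, Paulin, Rips and Sela shows that few hyperbolic groups occur as normal subgroups of infinite index in hyperbolic groups: up to finite index, they are free products of surface groups and free groups (see \cite[p.~379]{Mit97}). Throughout, a \emph{surface group} is the fundamental group of a closed hyperbolic surface.

Call $H\le G$ \emph{commensurated} if $[H:H\cap gHg^{-1}]<\infty$ for every $g\in G$. Lazarovich, Margolis and Mj \cite{LMM} showed that this condition can replace normality.

\begin{theoremA}[\cite{LMM}]\label{thmA}
Suppose that $H\le G$ are hyperbolic groups, that $H$ is commensurated in $G$, and that $[G:H]=\infty$. Then some finite index subgroup of $H$ is a free product of surface groups and free groups.
\end{theoremA}

They deduced it from a theorem about metric graph bundles, whose definition is recalled in Section~\ref{sec:bundles}.

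\begin{theoremA}[\cite{LMM}]\label{thmB}
Let $p:X\to B$ be a metric graph bundle with uniformly hyperbolic fibers, where $X$ is hyperbolic and of bounded valence and $B$ is unbounded. Then every one-ended hyperbolic group that is quasi-isometric to a fiber has a finite index subgroup which splits over a two-ended subgroup.
\end{theoremA}

In \cite{LMM} the fibers are also required to be \emph{controlled}, meaning that their barycenter maps are uniformly coarsely surjective. We will not need this.

The purpose of this paper is to give a simpler proof of both theorems. They follow from one statement about a \emph{ray of fibers} (Definition~\ref{def:ray}), which is modeled on the sequence of fibers over a geodesic ray in $B$.

\begin{theoremA}\label{thmC}
Let $F_0,F_1,\dots$ be a ray of fibers in a hyperbolic graph $X$ of bounded valence. There is a number $N$ such that every connected subset of $\partial F_0$ with more than one point can be disconnected by removing at most $N$ points.
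\end{theoremA}

\subsection{About the proofs}

The fibers all have the same boundary. A triple of points in this boundary has a barycenter in each fiber, and these barycenters form a quasigeodesic ray in $X$. We color the triple by the endpoint of that ray in $\partial X$. Elementary hyperbolic geometry gives three properties of this coloring (Proposition~\ref{prop:coloring}):
\begin{enumerate}
\item the color depends continuously on each point of the triple;
\item among the four triples in a set of four points, no color appears exactly once;
\item a set whose triples all have the same color has at most $N$ points.
\end{enumerate}
We then forget the geometry. Any infinite topological space with such a coloring is disconnected by one of its maximal monochromatic subsets (Proposition~\ref{prop:separator}). This proves Theorem~\ref{thmC}.

A continuum with a finite separator has a local cut point, so Theorem~\ref{thmB} follows from Bowditch's JSJ theorem. For Theorem~\ref{thmA} we use, as \cite{LMM} does, the Stallings--Dunwoody decomposition and the canonical nature of the JSJ splitting. These two decomposition theorems are the only substantial results that we quote.

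\subsection{Earlier proofs}

The argument of \cite{LMM} first restricts the bundle to a ray. The restricted bundle is hyperbolic by the combination theorem of Mj and Sardar \cite{MS12}, who also provide a Cannon--Thurston map from the boundary of a fiber to the boundary of the bundle. The latter is a dendrite by a theorem of Bowditch \cite{Bow13}. The preimage of a cut point of the image then separates the boundary of the fiber. An analysis of ladders shows that this separator has Hausdorff dimension zero, and a second argument shows that this is impossible in the absence of local cut points.

The closest work to ours, and the shortest earlier proof that we know, is due to Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM}. They prove that the Cannon--Thurston map is uniformly finite-to-one and deduce the existence of a local cut point \cite[Theorem~5.1]{BHLM}. This removes the dimension estimates. It still requires the Cannon--Thurston map, and it uses the description of point preimages by contracting ladders from \cite{KS24}. By a different method, based on the average distortion of commensurations, Lazarovich, Krishna and Mj \cite[Corollary~1.6]{LKM} prove Theorem~\ref{thmA} for residually finite $H$. They need only that $H$ has infinite index in its commensurator.

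Several of our ingredients are borrowed. Barycentric rays go back to Mosher \cite{Mos96} and Mj--Sardar \cite{MS12}. The proof of property (3) is the counting argument of \cite[Proposition~2.4 and Section~3]{BHLM}. Section~\ref{sec:main} follows the plan of \cite{LMM}, except that no sub-bundle has to be built for each one-ended factor, since Theorem~\ref{thmC} applies to every connected subset. What is new here is the use of properties (1) and (2), and Proposition~\ref{prop:separator}. They produce the separator directly, so that the combination theorem, the Cannon--Thurston map, the description of its point preimages and the dendrite theorem all become unnecessary.

\section{Preliminaries on Barycenters and Bundles}

Graphs are connected and have edges of length one, and their points are understood to be vertices. Constants are taken to be integers. A \emph{triple} is a set of three distinct points.

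\subsection{Barycenters}

Let $F$ be a locally finite hyperbolic graph. The Gromov product extends to $\partial F$ by $(a\cdot b)_o=\sup\liminf_{i,j}(a_i\cdot b_j)_o$, the supremum being over sequences $a_i\to a$ and $b_j\to b$. It is $1$-Lipschitz in $o$, and the sets $\{x:(x\cdot a)_o>r\}$ form a neighborhood basis at $a$. When we say that $F$ is $\delta$-hyperbolic, we take $\delta$ large enough that
\begin{equation}\label{eq:hyp}
\min\{(a\cdot x)_o,(x\cdot b)_o\}\le (a\cdot b)_o+\delta\qquad\text{for all }a,b,x\in\partial F,
\end{equation}
and that $(a\cdot b)_o$ differs by at most $\delta$ from the distance between $o$ and any geodesic joining $a$ to $b$. See \cite[III.H, 3.15--3.18]{BH}.

\begin{defn}
A vertex $o$ is an \emph{$r$-barycenter} of a set $A\subseteq\partial F$ if $(a\cdot b)_o\le r$ for all distinct $a,b\in A$.
\end{defn}

For a triple, this says that $o$ is close to all three sides of an ideal triangle. The next lemma is a standard consequence of the thinness of ideal triangles and the stability of quasigeodesics; see \cite[III.H, 1.7, 1.17, 3.3]{BH} and \cite[Lemma~2.7]{MS12}.

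\begin{lemma}\label{lem:standard}
Let $F$ and $F'$ be locally finite $\delta$-hyperbolic graphs, and let $t\subseteq\partial F$ be a triple.
\begin{enumerate}
\item The triple $t$ has an $r_0$-barycenter, where $r_0$ depends only on $\delta$. The distance between two $r$-barycenters of $t$ is bounded in terms of $r$ and $\delta$.
\item A $(k,k)$-quasi-isometry $\phi:F\to F'$ sends $r$-barycenters of $t$ to $r'$-barycenters of $\partial\phi(t)$, where $r'$ depends only on $r$, $k$ and $\delta$.
\end{enumerate}
\end{lemma}

Each property of the coloring will come from the corresponding part of the following lemma.

\begin{lemma}\label{lem:three}
Let $F$ be a $\delta$-hyperbolic graph of valence at most $D$, and let $o$ be an $r$-barycenter of a triple $\{a,b,c\}$.
\begin{enumerate}
\item For all $x\in\partial F$ near $c$, the vertex $o$ is an $(r+\delta)$-barycenter of $\{a,b,x\}$.
\item For every $x\in\partial F\setminus\{a,b,c\}$, the vertex $o$ is an $(r+\delta)$-barycenter of at least one of $\{x,b,c\}$, $\{a,x,c\}$, $\{a,b,x\}$.
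\item Any subset of $\partial F$ that has an $r$-barycenter has at most $D^{r+1}$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, at most one of the numbers $(x\cdot a)_o$, $(x\cdot b)_o$, $(x\cdot c)_o$ exceeds $r+\delta$. This gives (2). It also gives (1), because $(x\cdot c)_o>r+\delta$ for $x$ near $c$.

For (3), join the barycenter to each point of the set by a geodesic ray. If two of these rays shared a vertex at distance $r+1$ from the barycenter, their endpoints would have Gromov product at least $r+1$. So the rays meet the sphere of radius $r+1$ in distinct vertices, and this sphere has at most $D^{r+1}$ vertices.
\end{proof}

\subsection{Bundles and rays of fibers}\label{sec:bundles}

Following \cite{MS12}, a surjective simplicial map of graphs $p:X\to B$ is a \emph{metric graph bundle} if it has two properties. First, each fiber $F_b=p^{-1}(b)$ is connected, and its path metric $d_b$ satisfies $d_b(x,y)\le f(d_X(x,y))$ for a nondecreasing function $f$ independent of $b$. Second, whenever $b$ and $b'$ are adjacent, each vertex of $F_b$ has a neighbor in $F_{b'}$. The fibers are \emph{uniformly hyperbolic} if they are all $\delta$-hyperbolic for a single $\delta$.

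We will use only the following part of this structure.

\begin{defn}\label{def:ray}
A \emph{ray of fibers} in a graph $(X,d)$ is a sequence of connected subgraphs $F_0,F_1,\dots$, with path metrics $d_0,d_1,\dots$, such that for some constants $\delta,R$ and some nondecreasing function $f$:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} each $F_n$ is $\delta$-hyperbolic, and $d_n(x,y)\le f(d(x,y))$ for $x,y\in F_n$;
\item\label{F2} the Hausdorff distance between $F_n$ and $F_{n+1}$ is at most $R$;
\item\label{F3} $d(x,y)\ge|m-n|$ for all $x\in F_m$ and $y\in F_n$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:bundle}
Under the hypotheses of Theorem~\ref{thmB}, every fiber is the first term of a ray of fibers in $X$.
\end{lemma}

\begin{proof}
Every edge of $B$ at $b$ lifts to an edge at any given vertex of $F_b$, so $B$ is locally finite. Being unbounded, it contains a geodesic ray $b_0,b_1,\dots$ starting at any prescribed vertex. The fibers $F_{b_n}$ satisfy \ref{F1} and \ref{F2}, with $R=1$, by definition. They satisfy \ref{F3} because $p$ is $1$-Lipschitz.
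\end{proof}

\section{Endpoints of Barycentric Rays}

Fix a ray of fibers $F_0,F_1,\dots$ in a hyperbolic graph $X$ of valence at most $D$. A constant is \emph{uniform} if it depends only on $\delta$, $R$, $f$, $D$ and the hyperbolicity constant of $X$.

By \ref{F2} there are maps $\phi_n:F_n\to F_{n+1}$ and $\psi_n:F_{n+1}\to F_n$ that move each vertex a distance at most $R$ in $X$. By \ref{F1}, in the fiber metrics both maps are $f(2R+1)$-Lipschitz and both compositions are within $f(2R)$ of the identity. Thus the $\phi_n$ are uniform quasi-isometries. We use the homeomorphisms $\partial\phi_n$ to identify every $\partial F_n$ with $\partial F_0$.

For each triple $t\subseteq\partial F_0$ and each $n$, choose an $r_0$-barycenter $\sigma_t(n)$ of $t$ in $F_n$. By Lemma~\ref{lem:standard}, $\phi_n(\sigma_t(n))$ is uniformly close to $\sigma_t(n+1)$. Together with \ref{F3}, this gives a uniform $L$ such that
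\[
|m-n|\le d(\sigma_t(m),\sigma_t(n))\le L|m-n|.
\]
So $\sigma_t$ is a uniform quasigeodesic ray in $X$. Define the \emph{color} of $t$ to be its endpoint,
\[
\beta(t)=\lim_{n\to\infty}\sigma_t(n)\in\partial X .
\]
We write $\beta(a,b,c)$ for $\beta(\{a,b,c\})$. A set is \emph{monochromatic} if all its triples have the same color.

\begin{prop}\label{prop:coloring}
There is a uniform $N$ for which the following hold.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} For distinct $a,b$, the map $x\mapsto\beta(a,b,x)$ is continuous on the complement of $\{a,b\}$.
\item\label{C2} In a set of four points, each triple has the same color as at least one of the other three triples.
\item\label{C3} Every monochromatic set has at most $N$ points.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:standard}(1) there is a uniform $E$ such that, for all $t$ and $n$, every $(r_0+\delta)$-barycenter of $t$ in $F_n$ is within $E$ of $\sigma_t(n)$.

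\ref{C1} Let $t=\{a,b,c\}$, $t'=\{a,b,x\}$ and $o=\sigma_t(0)$, and fix $n$. Apply Lemma~\ref{lem:three}(1) in $F_0$ and in $F_n$. It shows that for $x$ near $c$, the rays $\sigma_t$ and $\sigma_{t'}$ are within $E$ of each other at times $0$ and $n$. By stability of quasigeodesics, geodesic rays in $X$ from $o$ to $\beta(t)$ and to $\beta(t')$ then both pass uniformly close to $\sigma_t(n)$. Since $d(o,\sigma_t(n))\ge n$, the Gromov product $(\beta(t)\cdot\beta(t'))_o$ is at least $n$ minus a uniform constant. As $n$ was arbitrary, $\beta(t')\to\beta(t)$ when $x\to c$.

\ref{C2} Let $t$ be one of the four triples. By Lemma~\ref{lem:three}(2), for each $n$ one of the other three triples $t'$ satisfies $d(\sigma_t(n),\sigma_{t'}(n))\le E$. Some $t'$ does so for infinitely many $n$, and then $\beta(t')=\beta(t)$.

\ref{C3} Suppose that $\beta(t)=\beta(t')$. Uniform quasigeodesic rays with a common endpoint are eventually uniformly close \cite[III.H, 1.7, 3.3]{BH}. That is, there is a uniform $C$ such that for every large $n$, some $m$ satisfies $d(\sigma_t(n),\sigma_{t'}(m))\le C$. Then $|m-n|\le C$ by \ref{F3}, and so \ref{F1} gives
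\begin{equation}\label{eq:close}
d_n(\sigma_t(n),\sigma_{t'}(n))\le f(C+LC)\qquad\text{for all large }n.
\end{equation}
Now let $A$ be a finite monochromatic set containing a triple $t$. Choose $n$ so large that \eqref{eq:close} holds for all triples $t'\subseteq A$ at once. Every pair of points of $A$ lies in some such $t'$, so $\sigma_t(n)$ is an $r$-barycenter of $A$ in $F_n$, where $r=r_0+f(C+LC)$. By Lemma~\ref{lem:three}(3), $|A|\le D^{r+1}$. Subsets of monochromatic sets are monochromatic, so there are no infinite ones, and we can take $N=\max\{2,D^{r+1}\}$.
\end{proof}

\section{Finite Separators}

The next proposition involves no geometry.

\begin{prop}\label{prop:separator}
Let $M$ be an infinite topological space, and let $\beta$ be a map from the triples of $M$ to a Hausdorff space that satisfies \ref{C1}, \ref{C2} and \ref{C3}. Then $M\setminus A$ is disconnected for some set $A$ of at most $N$ points.
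\end{prop}

\begin{proof}
Suppose not. Call a pair $\{a,b\}$ \emph{inert} if all the triples containing it have the same color. We claim that every triple contains an inert pair.

Let $t$ be a triple and let $\xi=\beta(t)$. By \ref{C3}, $t$ lies in a maximal monochromatic set $A$, and $|A|\le N$. For each $x\in M\setminus A$, define a relation on $A$ by
\[
u\sim_x v\quad\Longleftrightarrow\quad u=v\ \text{ or }\ \beta(u,v,x)=\xi .
\]
Let $u,v,w\in A$ be distinct, so that $\beta(u,v,w)=\xi$. By \ref{C2}, either one or all three of the colors
\[
\beta(u,v,x),\qquad\beta(v,w,x),\qquad\beta(u,w,x)
\]
equal $\xi$: if none did, or exactly two did, some triple in $\{u,v,w,x\}$ would be alone in its color. Hence $\sim_x$ is an equivalence relation with at most two classes. It has exactly two, since otherwise $A\cup\{x\}$ would be monochromatic.

By \ref{C1}, the condition $u\not\sim_x v$ is open in $x$. Since $A$ is finite, the partition defined by $\sim_y$ refines the one defined by $\sim_x$ for all $y$ near $x$. Both have two classes, so they are equal. Thus $\sim_x$ is a locally constant function of $x\in M\setminus A$. As we are assuming that $M\setminus A$ is connected, it is constant.

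Two of the three points of $t$, say $a$ and $b$, lie in the same class. So $\beta(a,b,x)=\xi$ for all $x\in M\setminus A$. The same holds for $x\in A\setminus\{a,b\}$, because $A$ is monochromatic. Hence $\{a,b\}$ is inert, which proves the claim.

By the claim and Ramsey's theorem, $M$ has an infinite subset in which every pair is inert. Within this subset, changing one point of a triple does not change its color. The subset is therefore monochromatic, contrary to \ref{C3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A connected subset $M\subseteq\partial F_0$ with more than one point is infinite. Restrict the coloring of Proposition~\ref{prop:coloring} to the triples of $M$ and apply Proposition~\ref{prop:separator}.
\end{proof}

A point $x$ of a continuum $M$ is a \emph{local cut point} if $M\setminus\{x\}$ has more than one end \cite{Bow98}.

\begin{cor}\label{cor:lcp}
In the setting of Theorem~\ref{thmC}, every closed connected set $M\subseteq\partial F_0$ with more than one point has a local cut point.
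\end{cor}

\begin{proof}
Let $A$ be a smallest finite set that disconnects $M$, and let $x\in A$. Write $M\setminus A=U\sqcup V$ with $U$ and $V$ open and nonempty. By minimality, the neighborhood $U\cup V\cup\{x\}$ of $x$ in $M$ is connected. So $U$ and $V$ both accumulate at $x$, and $M\setminus\{x\}$ has at least two ends.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $H$ be a one-ended hyperbolic group that is quasi-isometric to a fiber. The boundary of that fiber is homeomorphic to $\partial H$, which is connected and has more than one point. By Lemma~\ref{lem:bundle} and Corollary~\ref{cor:lcp}, $\partial H$ has a local cut point. By Bowditch's theorem (Theorem~\ref{thm:jsj} below), either $H$ splits over a two-ended subgroup or $H$ is virtually a surface group. Surface groups split over $\mathbb Z$, so the conclusion holds in both cases.
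\end{proof}

\subsection{The two decomposition theorems}

When a group $H$ acts on a set, $H_s$ denotes the stabilizer of $s$. The first theorem is due to Stallings \cite{Sta71} and Dunwoody \cite{Dun85}. For the standard description of the boundary that it includes, see \cite{MSw15}.

\begin{theorem}\label{thm:ends}
A hyperbolic group $H$ acts cocompactly and without inversions on a tree $T$, with finite edge stabilizers and with vertex stabilizers that are finite or one-ended. The vertex stabilizers are quasiconvex, and hence hyperbolic. The map $v\mapsto\partial H_v$ is an $H$-equivariant bijection from the vertices with one-ended stabilizer to the components of $\partial H$ with more than one point.
\end{theorem}

The second is Bowditch's JSJ theorem \cite[Theorems~0.1, 5.28 and 6.2]{Bow98}. In this form it incorporates the absence of global cut points \cite{Swa96} and the convergence group theorem \cite{Tuk88,Gab92,CJ94}.

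\begin{theorem}\label{thm:jsj}
Let $K$ be a one-ended hyperbolic group whose boundary has a local cut point, and suppose that $K$ is not virtually a surface group. Then the canonical JSJ splitting of $K$ is a nontrivial finite graph of groups with two-ended edge groups. The limit sets of the edge stabilizers of its Bass--Serre tree form a family $\Theta$ of pairs in $\partial K$ that is determined by the topology of $\partial K$, and so is preserved by every homeomorphism of $\partial K$.
\end{theorem}

In particular, $\Theta$ is nonempty and consists of finitely many $K$-orbits.

\subsection{Commensurated subgroups}

If $H$ is commensurated in $G$, then each double coset $HgH$ is a finite union of left cosets of $H$, their number being $[H:H\cap gHg^{-1}]$. Both lemmas below use this. The first is a weak form of \cite[Proposition~3.14]{Mar21}.

\begin{lemma}\label{lem:cosets}
Under the hypotheses of Theorem~\ref{thmA}, some Cayley graph $X$ of $G$ contains a ray of fibers whose first term is a Cayley graph of $H$.
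\end{lemma}

\begin{proof}
Define $X$ using a finite symmetric generating set $S$ of $G$ such that $S\cap H$ generates $H$. The cosets $gH$ span translates of a Cayley graph of $H$. Since balls in $X$ are finite, these subgraphs satisfy \ref{F1} with a single $\delta$ and $f$.

Let $\GG$ be the Cayley--Abels graph, whose vertex set is $G/H$ and whose edges join $gH$ to $gsH$ for $g\in G$ and $s\in S$. It is connected and infinite. It is locally finite, because the neighbors of $H$ are cosets contained in $HSH$. So it contains a geodesic ray $H=g_0H,g_1H,\dots$. Let $F_n$ be the subgraph of $X$ spanned by $g_nH$. Then \ref{F3} holds, since $g\mapsto gH$ is a $1$-Lipschitz map from $X$ to $\GG$.

For each $s\in S$, choose a finite set $Q_s$ with $H=(H\cap sHs^{-1})Q_s$. Then $H\subseteq sH\cdot s^{-1}Q_s$. Let $R$ bound the word lengths of the elements of all the sets $s^{-1}Q_s$. Then $gH$ lies in the $R$-neighborhood of $gsH$ for all $g\in G$ and $s\in S$. As $S$ is symmetric, this gives \ref{F2}.
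\end{proof}

\begin{lemma}\label{lem:stab}
Let $H$ be a commensurated subgroup of infinite index in a group $G$. Suppose that $G$ acts on a set in which $H$ has finitely many orbits. Then for every point $s$ of this set, $H_s$ is a commensurated subgroup of infinite index in $G_s$.
\end{lemma}

\begin{proof}
For $g\in G_s$, the group $gH_sg^{-1}=gHg^{-1}\cap G_s$ is commensurable with $H\cap G_s=H_s$. The orbit $Gs$ is a finite union of $H$-orbits, so $G$ is a finite union of double cosets $HgG_s$. If $[G_s:H_s]$ were finite, $G$ would be a finite union of double cosets $Hg'H$, and hence of left cosets of $H$. This contradicts $[G:H]=\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proof}
Let $T$ be the tree given by Theorem~\ref{thm:ends} for $H$. We first show that every one-ended vertex stabilizer $K$ is virtually a surface group.

Suppose that $K$ is not. The set $M=\partial K$ is a component of $\partial H$, and $H_M=K$. By Lemma~\ref{lem:cosets} and Corollary~\ref{cor:lcp}, $M$ has a local cut point. Let $\Theta$ be the family of pairs in $M$ given by Theorem~\ref{thm:jsj}, and pick $\theta\in\Theta$.

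Conjugation by an element of $G$ restricts to an isomorphism between finite index subgroups of $H$, and so induces a homeomorphism of $\partial H$. This defines an action of $G$ on $\partial H$ that extends the action of $H$. It permutes the components with more than one point, and these form finitely many $H$-orbits by Theorem~\ref{thm:ends}. By Lemma~\ref{lem:stab}, $K$ is commensurated and of infinite index in $G_M$. In turn, $G_M$ acts on $M$ by homeomorphisms, so it acts on $\Theta$, where $K$ has finitely many orbits. By Lemma~\ref{lem:stab} again, $K_\theta$ is commensurated and of infinite index in $(G_M)_\theta$.

Recall that in a hyperbolic group, the stabilizer of a pair of boundary points is virtually cyclic. As $K_\theta$ contains an edge stabilizer of the JSJ tree, it is two-ended. Its limit set in $\partial G$ is therefore a pair of points, and any element of $G$ that commensurates $K_\theta$ preserves this pair. So $(G_M)_\theta$ is virtually cyclic, and its infinite subgroup $K_\theta$ has finite index. This is a contradiction.

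We finish as in \cite{LMM}. In the finite graph of groups $H\backslash T$, each vertex group $H_v$ has a finite index normal subgroup $N_v$ that is trivial or a surface group. Since $N_v$ is torsion-free, the finite edge groups at $v$ inject into $H_v/N_v$. Replacing each $H_v$ by $H_v/N_v$ thus gives a finite graph of finite groups. Its fundamental group $\overline H$ is a virtually free quotient of $H$.

Let $H'\le H$ be the preimage of a free subgroup of finite index in $\overline H$. Then $H'\cap hH_vh^{-1}=hN_vh^{-1}$ for all $h\in H$ and all $v$. So $H'$ acts cocompactly on $T$, its edge stabilizers are trivial, and each of its vertex stabilizers is trivial or a surface group. Hence $H'$ is a free product of finitely many surface groups and a finitely generated free group.
\end{proof}

\begin{thebibliography}{BHLM26}

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
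Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BHLM26]{BHLM}
I.~Bhattacharyya, R.~Halder, N.~Lazarovich and M.~Mj.
Finiteness of Cannon--Thurston fibers.
arXiv:2603.22428, 2026.

\bibitem[Bow98]{Bow98}
B.~H. Bowditch.
Cut points and canonical splittings of hyperbolic groups.
\emph{Acta Math.} 180 (1998), 145--186.

\bibitem[Bow13]{Bow13}
B.~H. Bowditch.
Stacks of hyperbolic spaces and ends of 3-manifolds.
In \emph{Geometry and topology down under}, Contemp. Math. 597, Amer. Math. Soc., 2013, 65--138.

\bibitem[CJ94]{CJ94}
A.~Casson and D.~Jungreis.
Convergence groups and Seifert fibered 3-manifolds.
\emph{Invent. Math.} 118 (1994), 441--456.

\bibitem[Dun85]{Dun85}
M.~J. Dunwoody.
The accessibility of finitely presented groups.
\emph{Invent. Math.} 81 (1985), 449--457.

\bibitem[Gab92]{Gab92}
D.~Gabai.
Convergence groups are Fuchsian groups.
\emph{Ann. of Math.} 136 (1992), 447--510.

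\bibitem[KS24]{KS24}
M.~Kapovich and P.~Sardar.
\emph{Trees of hyperbolic spaces}.
Math. Surveys Monogr. 282, Amer. Math. Soc., 2024.

\bibitem[LKM26]{LKM}
N.~Lazarovich, S.~Krishna M~S and M.~Mj.
Average distortion of commensurators of hyperbolic groups.
arXiv:2606.27085, 2026.

\bibitem[LMM23]{LMM}
N.~Lazarovich, A.~Margolis and M.~Mj.
Commensurated hyperbolic subgroups.
arXiv:2309.13644, 2023.

\bibitem[Mar21]{Mar21}
A.~Margolis.
The geometry of groups containing almost normal subgroups.
\emph{Geom. Topol.} 25 (2021), 2405--2468.

\bibitem[Mit97]{Mit97}
M.~Mitra.
Ending laminations for hyperbolic group extensions.
\emph{Geom. Funct. Anal.} 7 (1997), 379--402.

\bibitem[Mos96]{Mos96}
L.~Mosher.
Hyperbolic extensions of groups.
\emph{J. Pure Appl. Algebra} 110 (1996), 305--314.

\bibitem[MS12]{MS12}
M.~Mj and P.~Sardar.
A combination theorem for metric bundles.
\emph{Geom. Funct. Anal.} 22 (2012), 1636--1707.

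\bibitem[M\'S15]{MSw15}
A.~Martin and J.~\'Swi\k{a}tkowski.
Infinitely-ended hyperbolic groups with homeomorphic Gromov boundaries.
\emph{J. Group Theory} 18 (2015), 273--289.

\bibitem[Sta71]{Sta71}
J.~R. Stallings.
\emph{Group theory and three-dimensional manifolds}.
Yale Math. Monogr. 4, Yale University Press, 1971.

\bibitem[Swa96]{Swa96}
G.~A. Swarup.
On the cut point conjecture.
\emph{Electron. Res. Announc. Amer. Math. Soc.} 2 (1996), 98--100.

\bibitem[Tuk88]{Tuk88}
P.~Tukia.
Homeomorphic conjugates of Fuchsian groups.
\emph{J. Reine Angew. Math.} 391 (1988), 1--54.

\end{thebibliography}

\end{document}
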